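\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}_2}
\def\P{\mathbb{P}}
\def\RP{\mathbb{RP}}
\def\B{\mathcal{B}}

\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{definition}{\textsc{Definition}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{corollary}{\textsc{Corollary}}
\newtheorem{lemma}{\textsc{Lemma}}

\title[The configurations of two real quadrics]{Barcodes characterizing the configurations and the intersections of two real projective quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to ambient isotopy the transversal couples of proper real projective quadrics, in every dimension. We also classify the nonsingular intersections of two real projective quadrics up to diffeomorphism, and show that homotopy equivalent ones are diffeomorphic. The classes are described by barcodes, read from the signature along the pencil. They are in general much coarser than the rigid isotopy classes.
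\end{abstract}

\maketitle

{\bf MSC2020:} 14P25 (topology of real algebraic varieties), 57R52 (isotopy).

\section{Introduction}

Two proper quadrics of $\RP^{n-1}$ that meet transversally form a configuration, and their intersection is a closed manifold of dimension $n-3$. The aim of this paper is to classify both objects topologically, for every $n\geq3$.

For conics, Briand \cite{Br} described the rigid and the ambient isotopy classes. He proposed the quadrics of $\RP^3$ as the next problem, and observed that his classes are almost entirely governed by the signature along the pencil. This function is known to classify the nonsingular intersections up to \emph{rigid} isotopy in all dimensions \cite{Ag,Kr18}. It also classifies the intersection curves in $\RP^3$, singular ones included \cite{TWMW}.

The topological problem is to decide which rigid classes look the same. The double cover of the intersection, in the sphere, was determined by Wall \cite{Wa}, L\'opez de Medrano \cite{LdM}, and G\'omez Guti\'errez and L\'opez de Medrano \cite{GL}. As noted in \cite{BH}, this does not give the projective intersection itself. The Betti numbers \emph{modulo} $2$ of the latter are computed in \cite{AL,Le}. Krasnov studied its topology in \cite{Kr18}, and settled dimensions $3$ and $4$ in \cite{Kr10,Kr11}: there, the topological type determines the rigid class, apart from one coincidence in dimension $3$. We know of no topological classification in all dimensions, either for the intersections or for the couples.

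Our answer is as follows. Along the pencil, the index of the forms goes up and down. Whenever it runs over an interval three times in a row, erase two of the passages and record the interval. The recorded intervals form a \emph{barcode}, and what is left at the end is a \emph{residue}.
\begin{itemize}
\item A transversal couple is classified up to ambient isotopy by the residues and barcodes of the two arcs into which it cuts its pencil. One class splits into two mirror images when $4$ divides $n$ (Theorem~\ref{th:couples}).
\item A nonsingular intersection is classified up to homeomorphism of $\RP^{n-1}$ by the least index in the pencil and one barcode. These data also classify it up to diffeomorphism and up to homotopy equivalence, with exactly one coincidence for each even $n$ (Theorem~\ref{th:inter}).
\end{itemize}
So the topology remembers the oscillations of the index, but forgets where they occur. Ambient and rigid isotopy first differ in $\RP^5$ for couples, and in $\RP^7$ for intersections. The number of rigid classes of intersections has exponential growth rate $2$, while the number of topological types has growth rate $1.54\ldots$

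The key ingredient is Lemma~\ref{lem:trade}: an oscillation of the index is a standard local modification of the couple, performed along a linear subspace contained in both quadrics. This subspace can then be moved. The resulting isotopies leave the space of quadrics, and they are built in section~2. Section~3 recovers the barcodes from cohomology, which completes the classification. Section~4 gives examples and counts the classes.

\subsection*{Generalities and notations}

Let $V$ be a real vector space of dimension $n$, and $P=\P(V)$. A \emph{couple} $q=(f,g)$ of quadratic forms is also viewed as the map $q=f+ig$ from $V$ to $\R^2=\C$. We set $q_\theta=f\cos\theta+g\sin\theta$. The number $\nu(\theta)$ of positive squares of $q_\theta$ is its \emph{index}.

The couple is \emph{regular} if $0$ is a regular value of $q$ on $V\setminus0$. Equivalently, $q$ vanishes at no non-zero vector of the kernel of any $q_\theta$. The zero locus $K\subset P$ of $q$ is then called a \emph{nonsingular intersection}. The couple is \emph{transversal} if moreover $f$ and $g$ are non-degenerate. Empty quadrics are allowed.

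A \emph{rigid isotopy} is a path of transversal couples\footnote{In \cite{Br} the imaginary intersections are also taken into account. For couples with nonsingular complex intersection this gives the same relation, since the non-real roots can be kept distinct in the proof of Lemma~\ref{lem:rigid}.}. When speaking of quadrics rather than forms, we also allow changing the signs of $f$ and $g$. For intersections, we allow all paths of regular couples and all changes of basis of the pencil.

Cohomology has coefficients in $\F$. We write $t$ for the generator of $H^1(P)$ and for its pull-backs.

\section{Classification}

\subsection{Rigid isotopy}

Let $q$ be regular, and let $q_{\theta_0}$ have kernel $E\neq0$. The derivative $q_{\theta_0+\pi/2}$ has no zero on $E\setminus0$, so it is definite on $E$. Eliminate a complement of $E$ by completing squares. For angles near $\theta_0$ and couples near $q$, this leaves a form on $E$ whose derivative in $\theta$ is definite. Hence the degenerate angles are isolated, and $\nu$ jumps by $\pm\dim E$ across $\theta_0$. A small perturbation of $q$ can only break this jump into jumps of the same sign.

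A \emph{walk} is a finite sequence of integers whose consecutive terms differ by $\pm1$. For a transversal couple and $j=1,\dots,4$, let $\gamma_j$ be the walk followed by $\nu$ on $[(j-1)\pi/2,\,j\pi/2]$, with the jumps broken into unit steps. Then $\gamma_{j+2}=n-\gamma_j$. The next lemma is the classification of \cite{Ag,Kr18}, with $f$ and $g$ marked in the pencil. It holds for all $n\geq1$.

\begin{lemma}\label{lem:rigid}
\emph{(i)} The walks are invariant under rigid isotopy. If $q$ and $q'$ have the same walks, then $q'$ is rigidly isotopic to $q\circ T$ for some $T\in GL(V)$. If the walks of $q$ are not all constant, then every $q\circ T$ is rigidly isotopic to $q$.

\emph{(ii)} Two walks $\gamma_1,\gamma_2$ come from a transversal couple if and only if $\gamma_2$ starts where $\gamma_1$ ends, the first term of $\gamma_1$ and the last term of $\gamma_2$ add up to $n$, and they have at most $n$ steps in all.
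\end{lemma}

\begin{proof}
Invariance was seen above. Perturb $q$ so that the determinant of the pencil has simple roots. By the classical normal form \cite{Uh}, $q$ is then a direct sum of blocks $\lambda X^2$, with $X$ real and $\lambda\in\C$, and of blocks $R(Z^2)$, with $Z$ complex and $R\in GL_2(\R)$. Conjugating $Z$ makes $\det R>0$. Blocks of the second kind never degenerate, so we may deform each $R$ to the identity. We reach
\begin{equation}\label{eq:normal}
q=\lambda_1X_1^2+\dots+\lambda_rX_r^2+Z_1^2+\dots+Z_{(n-r)/2}^2,
\end{equation}
with the $\lambda_k$ on distinct real lines, other than the axes.

Each $\lambda_k$ gives one step in $(0,\pi)$, at the angle orthogonal to $\lambda_k$, and $-\lambda_k$ would give the opposite step. So every sequence of $r\le n$ steps occurs when $r\equiv n \pmod 2$. Two forms \eqref{eq:normal} with the same steps are joined by moving the $\lambda_k$. The steps determine the walks, because $\nu(0)+\nu(\pi)=n$, and this equality also forces $r\equiv n$. Finally, if $r\geq1$, the reflection $X_1\mapsto-X_1$ preserves $q$, and $GL(V)$ has only two components.
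\end{proof}

\subsection{Residues and barcodes}

A \emph{stretch} of a walk is a maximal monotone part of it.

\begin{definition}
For $a<b$, a \emph{fold} with \emph{bar} $[a,b]$ and \emph{length} $b-a$ is a part of a walk made of three monotone passages
\[
a\nearrow b\searrow a\nearrow b\qquad\text{or}\qquad b\searrow a\nearrow b\searrow a.
\]
To \emph{unfold} it is to replace it by its first passage. A walk without folds is \emph{reduced}. Unfolding as long as possible yields a reduced walk, the \emph{residue}, and a multiset of bars, the \emph{barcode}.
\end{definition}

This is the ``rainflow'' rule of fatigue analysis, where the uniqueness of the outcome is well known (see \cite{BDK}). Note that a fold amounts to a stretch with two neighbors at least as long as itself, and that unfolding preserves the minimum and the maximum.

For $a<b$, follow the walk, writing $\bot$ at each term $\leq a$ and $\top$ at each term $\geq b$. Then merge repeated letters. The resulting alternating word is the \emph{itinerary} $\iota_{ab}$.

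\begin{lemma}\label{lem:itin}
The residue and the barcode of a walk are determined by its minimum $m$, its maximum $M$, and its itineraries $\iota_{ab}$ for $m\leq a<b\leq M$. In particular they do not depend on the order of unfolding.
\end{lemma}

\begin{proof}
Unfolding a fold with bar $[c,d]$ shortens $\iota_{ab}$ by two letters if $[a,b]\subset[c,d]$. Otherwise the fold meets at most one of the two zones, and $\iota_{ab}$ does not change. In both cases the first and last letters are preserved.

Consider a non-constant reduced walk. The lengths of its stretches increase strictly and then decrease strictly, except that there may be two consecutive longest stretches. The longest stretches join $m$ and $M$. The first letters of the itineraries give the initial term, and the order in which the other values are first reached. Up to the first longest stretch, each stretch ends at a new extreme value. So the first letters determine the walk up to the end of that stretch. Likewise the last letters determine it from the beginning of the last longest stretch. These two stretches coincide if they have the same direction, and are consecutive otherwise. Thus the residue is determined.

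The number of bars containing $[a,b]$ is half the number of letters lost by $\iota_{ab}$ in passing to the residue. These numbers determine the barcode by inclusion--exclusion.
\end{proof}

\begin{lemma}\label{lem:walks}
\emph{(i)} Unfolding a shortest fold creates no shorter fold.

\emph{(ii)} A reduced walk and a multiset of bars are the residue and barcode of some walk if and only if all the bars lie between the minimum and the maximum of the reduced walk.

\emph{(iii)} A reduced walk that starts at its minimum and ends at its maximum is monotone.
\end{lemma}

\begin{proof}
(i) Unfolding a fold of length $\ell$ merges three stretches of length $\geq\ell$ into one of length $\geq\ell$. So a stretch shorter than $\ell$ gives a fold afterwards only if it gave one before.

(ii) Necessity is clear. Conversely, each bar is covered by a longest stretch. Insert the folds by decreasing length. When a fold of length $\ell$ is inserted in a stretch, any interval of length $\leq\ell$ covered by that stretch remains covered by one of the two outer pieces.

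(iii) A non-constant such walk has an odd number of stretches. The first and the last are at least as long as their neighbors. If there were three or more, a shortest interior stretch would give a fold.
\end{proof}

\subsection{Grafting}

Consider the smooth maps $h=(h_1,h_2):V\setminus0\to\R^2$ with $h(\lambda x)=\lambda^2h(x)$ for all real $\lambda\neq0$. Call $h$ \emph{admissible} if $0$ is a regular value of $h_1$, of $h_2$ and of $h$. Transversal couples are admissible. Two admissible maps are \emph{equivalent} if a path of admissible maps joins them. They are \emph{weakly equivalent} if they are joined by a path along which $0$ remains a regular value of $h$.

An equivalence yields a smooth ambient isotopy of the couple of hypersurfaces $h_1=0$, $h_2=0$. Indeed, make the path smooth. The two hypersurfaces sweep out transversal hypersurfaces of $P\times[0,1]$. Lift the unit vector field of $[0,1]$ to a field tangent to both, and integrate. Likewise a weak equivalence yields a smooth ambient isotopy of the locus $h=0$.

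A \emph{type} is a pair $\tau=(j,[a,b])$, with $j\in\{1,2,3,4\}$ and $a<b$ integers, such that
\[
\ell=b-a,\qquad p=a-\ell,\qquad p'=n-b-\ell
\]
satisfy $p,p'\geq0$. Thus $n=3\ell+p+p'$. Fix a type. Let $\alpha=(2j-1)\pi/4$ be the middle of the $j$-th arc, and write maps in the components $(F,G)$ given by $F+iG=e^{-i\alpha}h$. Admissibility means that $0$ is a regular value of $F+G$, of $F-G$ and of $(F,G)$. In this form it makes sense for maps defined on any manifold.

\subsubsection{The pattern}
Let $N$ be the set of $(x,y,z,w)\in(\R^\ell)^3\times\R^{p+p'}$ with $|x|=1$, \emph{modulo} a global sign. It is a vector bundle over $B=\RP^{\ell-1}$, which we identify with the zero section. Write
\[
y=ux+\eta,\qquad z=vx+\zeta,\qquad\text{with }\eta,\zeta\perp x,
\]
and $w=(w_+,w_-)\in\R^p\times\R^{p'}$, $\xi=(\eta,\zeta,w)$. Then $u$ and $v$ are functions on $N$, and so is
\[
Q(\xi)=\langle\eta,\zeta\rangle+|w_+|^2-|w_-|^2,
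\]
which is non-degenerate in $\xi$. Set
\[
\Lambda_c=(u^3+cu+Q(\xi),\,v),\qquad \Psi_c(u,v,\xi)=(u^3+cu+Q(\xi),\,v,\,\xi).
\]
The map $\Lambda_c$ is admissible for $c\neq0$, and $\Lambda_0$ is admissible off $B$. For $c>0$, $\Psi_c$ is a diffeomorphism of $N$ that preserves the fibers and fixes $B$.

Let $\chi$ be a compactly supported function of $u^2,v^2,|\xi|^2$, equal to $1$ near $B$. For all small $c>0$ the map $\Lambda_c-(2c\chi u,0)$ is admissible. Indeed it is $\Lambda_{-c}$ near $B$, it is $\Lambda_c$ off the support of $\chi$, and it is $C^1$-close to $\Lambda_0$ on the remaining compact set. The \emph{pattern} is the compactly supported function
\[
\kappa=(-2c\chi u)\circ\Psi_c^{-1}.
\]
By construction $(u+\kappa,v)$ is admissible on $N$. The pattern is invariant under the following symmetries, which preserve $u$, $v$, $|\xi|$ and $Q$:
\begin{equation}\label{eq:sym}
(x_1,y_1,z_1)\mapsto-(x_1,y_1,z_1),\qquad w_1\mapsto-w_1,\qquad \eta\leftrightarrow\zeta.
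\end{equation}

\subsubsection{Inserting the pattern}
Linear coordinates $(x,y,z,w)$ on $V$ make $N$ an open subset of $P$, and make $h$ a function on $N$. A \emph{chart} for $h$ consists of such coordinates and of a fiber-preserving diffeomorphism $\Phi$ between neighborhoods of $B$ in $N$, fixing $B$, such that
\[
(F,G)\circ\Phi=(u,v)+\text{terms of order $\geq2$ along }B.
\]
For small $\delta>0$, the \emph{graft} of $h$ in this chart is obtained by adding to $F$ the function $\delta\,\kappa(\delta^{-1}\Phi^{-1}(\cdot))$, extended by zero. Here $\delta^{-1}$ acts on the fibers of $N$.

\begin{lemma}\label{lem:graft}
If $h$ is admissible, so is its graft for all small $\delta$. The class of the graft does not depend on $\delta$, $\chi$, $c$. It is constant when $h$ and the chart vary continuously. The same holds for several grafts at disjoint places.
\end{lemma}

\begin{proof}
Compose the graft with $\Phi(\delta\,\cdot)$ and divide by $\delta$. On the support of $\kappa$ the result is $(u+\kappa,v)+O(\delta)$ in the $C^1$ norm, uniformly in compact families. Admissibility on a compact set is an open condition, and elsewhere $h$ is unchanged. Two choices of $(\chi,c)$ are joined by lowering $c$, interpolating $\chi$ linearly, and raising $c$ again.
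\end{proof}

Let $q$ be a couple. A subspace $L\subset V$ of dimension $\ell$ is \emph{free} if $q$ vanishes on $L$ and the map $L\oplus L\to V^*$, $(e,e')\mapsto f(e,\cdot)+g(e',\cdot)$, is injective. Linear coordinates are \emph{adapted} to $L$ if $L=\{y=z=w=0\}$ and
\[
F=\langle x,y\rangle+F_1(y,z,w),\qquad G=\langle x,z\rangle+G_1(y,z,w).
\]
Together with $\Phi=\mathrm{id}$ they form a chart, in which $B=\P(L)$.

\begin{lemma}\label{lem:free}
Let $h$ be admissible and equal to $q$ near $\P(L)$, with $L$ free. Adapted coordinates exist, and all of them give equivalent grafts. The class of this \emph{graft along $L$} is constant when $(h,q,L)$ varies continuously.
\end{lemma}

\begin{proof}
Adapted coordinates are obtained as follows. Choose a basis $(e_k)$ of $L$ and linear forms $x_k$ dual to it. Set $y_k=2F(e_k,\cdot)$ and $z_k=2G(e_k,\cdot)$. These $2\ell$ forms are independent and vanish on $L$. Complete them by $w$ to a basis of the annihilator of $L$. These choices can be made continuously along a path. For fixed $(q,L)$, the first two symmetries in \eqref{eq:sym} permute transitively the components of the space of choices. Now apply Lemma~\ref{lem:graft}.
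\end{proof}

\subsection{Trading a fold for a graft}

Let $\sigma=\pm1$, let $F'(w)=|w_+|^2-|w_-|^2$, and let $G'(w)$ be any quadratic form. Consider the couples
\begin{equation}\label{eq:cusp}
F_c=\langle y,z\rangle+c\langle x,y\rangle+F'(w),\qquad
G=\sigma\bigl(\langle x,z\rangle-|y|^2\bigr)+G'(w).
\end{equation}
For $c\neq0$, the subspace $L=\{y=z=w=0\}$ is free, with adapted coordinates $(x,cy,\sigma z,w)$. For $c=0$ the intersection has a cusp along $B=\P(L)$.

\begin{lemma}\label{lem:trade}
Let $h_c$, for $c$ near $0$, be a continuous family of maps that are admissible off $B$ and have components \eqref{eq:cusp} on a fixed neighborhood of $B$. For small $c>0$, the map $h_{-c}$ is equivalent to the graft of $h_c$ along $L$.
\end{lemma}

The pattern does not involve $\sigma$ or $G'$. This is what will make the position of a fold irrelevant.

\begin{proof}
\emph{Step 1: coordinates.} For small $u$, choose matrices $A(u)$ depending smoothly on $u$, with $A(0)=I$ and $F'(A(u)w)=F'(w)-\sigma uG'(w)$. On $N$ one has $G=\sigma(v-u^2-|\eta|^2)+G'(w)$. Substituting for $v$ in $F_c=uv+\langle\eta,\zeta\rangle+cu+F'(w)$ gives
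\[
F_c=u^3+cu+\sigma uG+\langle\eta,\zeta+u\eta\rangle+F'(A(u)w).
\]
Let $\Theta$ be the inverse, near $B$, of $(u,v,\eta,\zeta,w)\mapsto(u,G,\eta,\zeta+u\eta,A(u)w)$. It does not depend on $c$, and
\[
(F_c,G)\circ\Theta=\Lambda_c+(\sigma uv,0).
\]
In steps 2 to 4 we work in the coordinates given by $\Theta$.

\emph{Step 2: removing $\sigma uv$.} Let $\chi_0$ be a fixed cut-off function rescaled by a small $\varepsilon$, equal to $1$ on $U=\{|u|,|v|,|\xi|<\varepsilon\}$. Subtract $s\sigma uv\chi_0$ from the first component of $h_c$, for $s\in[0,1]$. On the support of $\chi_0$ we have $\partial F/\partial v=O(\varepsilon)$ and $G=v$, so $F\pm G$ has no critical point there. The restriction of $F$ to $v=0$ does not change, so neither does the regularity of $(F,G)$ at its zeros. We obtain maps $h_c^\sharp$ equal to $\Lambda_c$ on $U$. They are equivalent to $h_c$ for $c\neq0$, and $h_0^\sharp$ is admissible off $B$.

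\emph{Step 3: localizing.} For every $c>0$, the set $\Psi_c(U)$ contains
\[
U'=\{|u|<\varepsilon^3/2,\ |v|<\varepsilon,\ |\xi|^2<\varepsilon^3/2\}.
\]
Choose $\chi$ with support so small that $\Psi_c$ sends it into $U'$ for all $c\in(0,1]$. The maps $h^\sharp_{-c}$ and $h_c^\sharp-(2c\chi u,0)$ both equal $\Lambda_{-c}$ on a fixed neighborhood of $B$. Both tend to $h_0^\sharp$ in the $C^1$ norm as $c\to0$. So for small $c>0$ the segment joining them consists of admissible maps. Fix such a $c$, small enough to define the pattern $\kappa$.

\emph{Step 4: shrinking.} In the chart $\Phi=\Theta\circ\Psi_c^{-1}$, the components of $h_c^\sharp$ are exactly $(u,v)$ on $U'$, and those of $h_c^\sharp-(2c\chi u,0)$ are $(u+\kappa,v)$. The set $U'$ is convex in each fiber and contains the support of $\kappa$. Hence the grafts $(u+\delta\kappa(\cdot/\delta),v)$ are defined and admissible for \emph{all} $\delta\in(0,1]$. So $h_{-c}$ is equivalent to the graft of $h_c^\sharp$ in the chart $\Phi$. The path of step 2 only changes terms of order $\geq2$ along $B$. By Lemma~\ref{lem:graft}, we may therefore replace $h_c^\sharp$ by $h_c$.

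\emph{Step 5: comparing the charts.} The charts $s^{-1}\Phi(s\,\cdot)$ join $\Phi$ to its linear part, whose inverse is
\[
(u,v,\eta,\zeta,w)\mapsto(cu,\sigma v,\eta,\zeta,w).
\]
The adapted coordinates give instead $(cu,\sigma v,c\eta,\sigma\zeta,w)$. The two differ by an element of $GL_2(\R)$ acting on $(\eta,\zeta)$. This group takes charts to charts. It has two components, and they are exchanged by the symmetry $\eta\leftrightarrow\zeta$ of $\kappa$. So the two grafts are equivalent.
\end{proof}

\subsection{Ambient isotopy for couples}

Write $h\sim h'$ when $h'$ is equivalent to $h\circ T$ for some linear isomorphism $T$.

Let $\tau_1,\dots,\tau_r$ be types, of lengths $\ell_1,\dots,\ell_r$. Let $q^0$ be a transversal couple on a space $V_0$ of dimension $n-2\sum\ell_k$. Let $A_k\subset V_0$ be subspaces of dimensions $\ell_k$, on each of which the complex-valued form $q^0$ has non-zero determinant. Put
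\[
V=\C^{\ell_1}\oplus\dots\oplus\C^{\ell_r}\oplus V_0,\qquad q=Z_1\cdot Z_1+\dots+Z_r\cdot Z_r+q^0,
\]
where the dot is the complex bilinear product. The couple $q$ is transversal. Its walks are those of $q^0$, raised by $\sum\ell_k$.

There is a real linear map $\varphi_k:A_k\to\C^{\ell_k}$ with $\varphi_k(e)\cdot\varphi_k(e)=-q^0(e)$. Its complexification is invertible, and it is unique up to $O(\ell_k,\C)$. The couple $q$ vanishes on its graph $L_k$. This graph is free: if $f(e,\cdot)+g(e',\cdot)=0$ with $e,e'\in L_k$ lying over $\bar e,\bar e'\in A_k$, then restriction to $\C^{\ell_k}$ gives $\varphi_k(\bar e)-i\varphi_k(\bar e')=0$, whence $e=e'=0$. The $\P(L_k)$ are disjoint from each other and from $\P(V_0)$.

Let $D(q^0;\tau_1,\dots,\tau_r)$ be obtained from $q$ by a graft of type $\tau_k$ along each $L_k$. We call $q$ its \emph{underlying couple}.

\begin{lemma}\label{lem:indep}
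Up to $\sim$, the map $D(q^0;\tau_1,\dots,\tau_r)$ depends only on the walks of $q^0$ and on the multiset of types.
\end{lemma}

\begin{proof}
Changing $\varphi_k$ by an element of $O(\ell_k,\C)$, or reordering the types, is a linear change of coordinates. By Lemma~\ref{lem:rigid}, we may suppose that $q^0$ ranges over one component $\Omega$ of the set of transversal couples on $V_0$.

The data $(q^0,A_1,\dots,A_r)$ range over the product of $\Omega$ with Grassmannians, a connected manifold, from which the locus where some determinant vanishes is removed. Now $\Omega$ is open in the complex vector space of complex-valued quadratic forms. For fixed $A_k$, the removed locus is a complex hypersurface of that space. So it is semialgebraic of real codimension $\geq2$, and its complement is connected. Along a path in this complement, the $\varphi_k$ can be chosen continuously. Lemma~\ref{lem:free} concludes.
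\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that the walk $\gamma_j$ of the underlying couple of $D(q^0;\tau_1,\dots,\tau_r)$ has a fold with bar $[a,b]$, of length $\ell\geq\ell_1,\dots,\ell_r$. Then $\tau=(j,[a,b])$ is a type, and
\[
D(q^0;\tau_1,\dots,\tau_r)\sim D(q^1;\tau_1,\dots,\tau_r,\tau),
\]
where the walks of the new underlying couple are obtained by unfolding this fold and its image in the opposite walk $n-\gamma_j$.
\end{lemma}

\begin{proof}
Let $\rho_c$ be the couple on $\R^3$ with components $F=yz+cxy$ and $G=\sigma(xz-y^2)$. The determinant of $F+sG$ is $\sigma s(c+s^2)/4$. The non-degenerate members are indefinite, since they vanish at $(1,0,0)$. So, as $s$ increases, the index takes the values $2,1,2,1$ if $c<0$ and the values $2,1$ if $c>0$, when $\sigma=1$. The order is reversed when $\sigma=-1$. For $c\neq0$ the roots are simple, so $\rho_c$ is regular.

Choose $\sigma$ according to the direction of the fold. Choose a couple $q'$ of the form \eqref{eq:normal} that produces all the other steps of $q^0$, with those preceding the fold placed before the angle $\alpha$, and those following it placed after $\alpha$. For small $c<0$, the couple
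\[
q^0_c=(\rho_c\otimes\R^\ell)\oplus q'
\]
has the same walks as $q^0$. Here $\rho_c\otimes\R^\ell$ is the sum of $\ell$ copies of $\rho_c$. For small $c>0$ the fold is unfolded. The underlying couple has the form \eqref{eq:cusp}, where $w$ gathers the variables of $q'$ and the $Z_k$. The fold runs between $\ell+p$ and $2\ell+p$, where $p$ is the index of $F'$. Hence $\tau$ is a type, and it is the type used in Lemma~\ref{lem:trade}.

Take $e\in\R^3$ with $\rho_0(e)\neq0$, and set $A_k=e\otimes\R^{\ell_k}\subset\R^3\otimes\R^\ell$. On $A_k$ the form $q^0_c$ is $\rho_c(e)$ times a sum of squares. So the grafts of types $\tau_k$ can be made continuously in $c$, through $c=0$, away from a fixed neighborhood of $B$. Call the resulting maps $h_c$. They are admissible off $B$, because at $c=0$ the degenerate members of the pencil have kernel $L$ or come from $q'$. By Lemma~\ref{lem:indep}, $h_{-c}\sim D(q^0;\tau_1,\dots,\tau_r)$ for small $c>0$. By Lemma~\ref{lem:trade}, $h_{-c}$ is equivalent to the graft of $h_c$ along $L=e_0\otimes\R^\ell$, where $e_0=(1,0,0)$.

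It remains to put this graft in standard position. For $c>0$, in suitable coordinates on $\R^3=\C\oplus\R$, we have $\rho_c=R(Z^2)+\lambda X^2$ with $\det R>0$. This couple has two zeros in $\RP^2$, and $[e_0]$ is one of them. First move $[e]$ to the point $Z=0$, avoiding the two zeros. Then deform $R$ to the identity, and let $[e_0]$ follow as a zero of the couple. By regularity, $e_0\otimes\R^\ell$ stays free. The $L_k$ follow continuously, and all the projective subspaces stay disjoint.

At the end, $V_0=\C^\ell\oplus V_1$, and $V_1$ carries the couple $q^1=\lambda|X|^2+q'$ with $X\in\R^\ell$. The $A_k$ lie in $\R^\ell\subset V_1$, and $L$ is the graph of $X\mapsto\sqrt{-\lambda}\,X$. This is $D(q^1;\tau_1,\dots,\tau_r,\tau)$.
\end{proof}

\begin{proposition}\label{prop:couples}
Let $q,q'$ be transversal couples such that $\gamma_j$ and $\gamma'_j$ have the same residue and the same barcode for $j=1,2$. Then $q\sim q'$. If the walks are not all constant, then $q$ and $q'$ are equivalent.
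\end{proposition}

\begin{proof}
Start from $q$, with no graft. Apply Lemma~\ref{lem:reduce} repeatedly, each time to a shortest fold of $\gamma_1$ or $\gamma_2$. Its hypothesis holds by Lemma~\ref{lem:walks}(i). We get $q\sim D(q^0;\tau_1,\dots,\tau_r)$, where the underlying walks are the residues and the types are given by the two barcodes. The same holds for $q'$, so $q\sim q'$ by Lemma~\ref{lem:indep}. The last assertion follows from Lemma~\ref{lem:rigid}(i).
\end{proof}

\subsection{Ambient isotopy for intersections}

Let $K$ be a nonsingular intersection, and let $m$ be the least index of a non-degenerate member of its pencil. Change the basis of the pencil so that $f$ is non-degenerate of index $m$, and $g$ is so close to $-f$ that $\gamma_2$ is constant. Then $\gamma_1$ goes from its minimum $m$ to its maximum $n-m$. Its residue is monotone by Lemma~\ref{lem:walks}(iii).

\begin{definition}
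The \emph{code} of $K$ is $(m,\B)$, where $\B$ is the barcode of $\gamma_1$, each bar being taken up to the reflection $[a,b]\mapsto[n-b,n-a]$.
\end{definition}

Theorem~\ref{th:inter} will show that the code does not depend on the choices made. By Lemmas~\ref{lem:rigid}(ii) and \ref{lem:walks}(ii), the possible codes are those for which
\begin{equation}\label{eq:codes}
0\leq m\leq n/2,\qquad\text{the bars lie in }[m,n-m],\qquad\sum_{[a,b]\in\B}(b-a)\leq m.
\end{equation}

\begin{proposition}\label{prop:inter}
Two nonsingular intersections with the same code are related by a smooth ambient isotopy followed by a projective transformation. The latter can be omitted if $m<n/2$.
\end{proposition}

\begin{proof}
A fold of $\gamma_1$ with bar $[a,b]$ is also a fold of $\gamma_3$ with bar $[n-b,n-a]$. So at each stage of the proof of Proposition~\ref{prop:couples} we may use either of the types $(1,[a,b])$ and $(3,[n-b,n-a])$. Use one whose two endpoints have sum at most $n$.

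Up to weak equivalence, a graft along a free subspace does not depend on $j$. Indeed, let the angle $\alpha$ vary continuously, and let the adapted coordinates follow. The estimate in Lemma~\ref{lem:graft} shows that $0$ remains a regular value. So we may replace all the types by types with $j=1$. The resulting map depends only on the code, by Lemma~\ref{lem:indep}. If $m<n/2$ the walks are not all constant, and Lemma~\ref{lem:rigid}(i) removes the projective transformation.
\end{proof}

\section{Characterizing the classes by their cohomology}

\subsection{Preliminaries}

We regard cohomology as a graded $\F[t]$-module. Let $\langle a,b\rangle$ be the cyclic module of dimension $1$ in the degrees $a,\dots,b$, and zero in the other degrees. A finite-dimensional graded module is a sum of such modules in a unique way. It is determined by the ranks of the powers of $t$ between its graded pieces (see \cite{ZC}).

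For an interval $I$ of angles, or for the whole circle, put
\[
Y_I=\{(\theta,[x])\in I\times P\mid q_\theta(x)>0\}.
\]
By \cite[Lemma 1]{AL}, the projection of $Y_I$ to $P$ is a homotopy equivalence onto its image when $I$ is the circle or a closed arc shorter than $\pi$. (Its fibers are intervals.) The additive part of the next lemma is also contained in \cite{AL}. We need the module structure as well.

\begin{lemma}\label{lem:coh}
Let $q$ have the form \eqref{eq:normal}. Let $I$ be a closed interval with non-degenerate ends, and let $\gamma$ be the walk of $\nu$ on $I$. Then $H^a(Y_I)$ is the space of $\F$-valued functions on the set of maximal runs of consecutive terms $>a$ of $\gamma$. Multiplication by $t$ is restriction of functions. Restriction to the fiber over an end of $I$ is evaluation at that end.
\end{lemma}

\begin{proof}
The fiber over a non-degenerate angle retracts onto a linear subspace of $P$, and has cohomology $\F[t]/t^{\nu(\theta)}$. Cut $I$ into intervals $J$, each containing a single degenerate angle $\theta_0$, in its interior. On $J$, a continuous family of linear changes of coordinates turns $q_\theta$ into $\pm(\theta-\theta_0)X_k^2$ plus a fixed form in the other variables. This is monotone in $\theta$. So $Y_J$ deformation retracts onto the fiber over the end where $\nu$ is larger.

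The restrictions from $Y_J$ to its two end fibers are thus the natural surjections between truncated polynomial rings. Glue the $Y_J$ one after another. All the connecting maps in the Mayer--Vietoris sequences vanish, and the description follows.
\end{proof}

Consequently, for $0\leq a<b$,
\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(t^{b-1-a}:H^a(Y_I)\to H^{b-1}(Y_I)\bigr)=\text{number of letters $\top$ in }\iota_{ab}.
\end{equation}
On the submodule of classes that vanish on the initial fiber, this rank drops by one exactly when $\iota_{ab}$ begins with $\top$. The same holds for the final fiber and the last letter.

\subsection{Discriminating between the couples}

\begin{theorem}\label{th:couples}
Let $(f,g)$ and $(f',g')$ be transversal couples in $n\geq3$ variables. The following are equivalent.
\begin{itemize}
\item[(a)] A homeomorphism of $P$ maps the quadric $f=0$ onto $f'=0$, and the quadric $g=0$ onto $g'=0$.
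\item[(b)] After replacing $(f',g')$ by one of $(\pm f',\pm g')$, the walks $\gamma_j$ and $\gamma_j'$ have the same residue and the same barcode for $j=1,2$.
\end{itemize}
When they hold, the two couples of quadrics are smoothly ambient isotopic, with one exception. If $4$ divides $n$, the couples with constant walks form two ambient isotopy classes, which are mirror images of each other.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:couples} shows that (b) implies (a), and gives the isotopy when the walks are not all constant.

Assume (a). By Lemma~\ref{lem:rigid}, we may suppose that both couples have the form \eqref{eq:normal}. The sets $\{f>0\}$ and $\{f<0\}$ are connected or empty, and likewise for $g$. So, after changing signs, the homeomorphism respects the signs of both forms. It also preserves $t$.

For $I=[0,\pi/2]$, the space $Y_I$ is homotopy equivalent to $\{f>0\}\cup\{g>0\}$, and its end fibers are $\{f>0\}$ and $\{g>0\}$. Hence the three ranks described above are the same for $\gamma_1$ and $\gamma'_1$. The maximum $M$ of the walk is the largest $b$ for which $\iota_{b-1,b}$ contains $\top$, or $0$ if there is none. For $b\leq M$, the word $\iota_{ab}$ contains $\top$, so it is determined by the three ranks. These words also give the minimum. By Lemma~\ref{lem:itin}, the residues and barcodes of $\gamma_1$ and $\gamma'_1$ agree. For $\gamma_2$, use $\{g>0\}\cup\{f<0\}$. This proves (b).

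Suppose finally that the walks are constant, so that $n=2m$. The couple is rigidly isotopic to $q=Z_1^2+\dots+Z_m^2$ or to its mirror image. If $m$ is odd, complex conjugation has determinant $-1$ and preserves both quadrics, so there is one class.

Let $m$ be even. The quadrics cut $S^{n-1}$ into four regions, which retract onto the unit spheres of $e^{i\theta}\R^m$, for $\theta=\pi/8+k\pi/4$ and $k=0,\dots,3$. (Write $Z=e^{i\theta}(x+iy)$ and shrink $y$.) The linking number of two of these spheres is, up to a universal sign, the sign of $\sin^m(\theta'-\theta)$. So all these numbers are equal. The product of the three mutual linking numbers of any three of the spheres does not depend on their orientations, and changes sign with the orientation of $S^{n-1}$. Hence every homeomorphism of $S^{n-1}$ that permutes the regions preserves orientation. An ambient isotopy from $q$ to its mirror image would produce one that does not.
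\end{proof}

\subsection{Discriminating between the intersections}

\begin{proposition}\label{prop:module}
Let $K$ have code $(m,\B)$. Put $\mu=m-1$ if $n=2m$ with $m$ odd, and $\mu=m$ otherwise. Then $H^*(K)$ is isomorphic to
\[
\langle0,\mu-1\rangle\oplus\langle n-\mu-2,n-3\rangle\oplus
\bigoplus_{[a,b]\in\B}\bigl(\langle a-1,b-2\rangle\oplus\langle n-b-1,n-a-2\rangle\bigr).
\]
This module determines $\mu$ and $\B$.
\end{proposition}

\begin{proof}
Take $q$ of the form \eqref{eq:normal}, with $\nu(0)=m$. Let $\B^+$ consist of the bars of $\gamma_1$ and their reflections. The walk on $[0,2\pi]$ has residue $m\nearrow n-m\searrow m$ and barcode $\B^+$. By \eqref{eq:rank} and the proof of Lemma~\ref{lem:itin},
\[
H^*(Y_{[0,2\pi]})=\langle0,n-m-1\rangle\oplus\bigoplus_{\B^+}\langle a,b-1\rangle.
\]
Gluing the two end fibers gives $Y_{S^1}\simeq P\setminus K$. The restrictions to these fibers are equal, since in degrees $<m$ there is only one run. So the Mayer--Vietoris sequence reads
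\[
0\to\langle1,m\rangle\to H^*(P\setminus K)\to H^*(Y_{[0,2\pi]})\to0.
\]
If $m<n/2$, the relations of the quotient have degree $>m$, so the sequence splits. We get
\[
H^*(P\setminus K)=\langle0,n-\mu-1\rangle\oplus\langle1,\mu\rangle\oplus\bigoplus_{\B^+}\langle a,b-1\rangle,
\]
and the first summand is the image of $H^*(P)$.

This formula also holds if $n=2m$. Then $Y_{S^1}$ retracts onto the projectivization of the bundle with fibers $e^{i\theta/2}\R^m$, a sum of $m$ M\"obius bundles. Its cohomology is $\F[t,e]/(e^2,\,t^m+me\,t^{m-1})$, where $e$ generates $H^1(S^1)$. This module is $\langle0,m-1\rangle\oplus\langle1,m\rangle$ for $m$ even, and $\langle0,m\rangle\oplus\langle1,m-1\rangle$ for $m$ odd.

The sequence of the pair $(P,P\setminus K)$ now gives
\[
0\to\langle2,\mu+1\rangle\oplus\bigoplus_{\B^+}\langle a+1,b\rangle\to H^*(P,P\setminus K)\to\langle n-\mu,n-1\rangle\to0.
\]
It splits, because $H^n(P,P\setminus K)=0$. The Thom isomorphism lowers the degrees by $2$ and yields the formula. By \eqref{eq:codes}, $\mu$ is the largest dimension of a cyclic summand. The remaining summands then give $\B$.
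\end{proof}

We need two explicit families. The code $(m,\emptyset)$, with $m\geq1$, is that of $Z\cdot Z+|w|^2$, where $Z=x+iy\in\C^m$ and $w\in\R^{n-2m}$. The equations are $|y|^2=|x|^2+|w|^2$ and $\langle x,y\rangle=0$. So $K$ is the sphere bundle of $T\RP^{m-1}\oplus\mathcal O(1)^{n-2m}$. Its double cover is $S^{m-1}\times S^{n-m-2}$ if $n>2m$, and the Stiefel manifold $V_2(\R^m)$ if $n=2m$. For $m=2$ and $n$ even the bundle is trivial, and $K=S^1\times S^{n-4}$.

Next let $\omega=e^{2i\pi/3}$, and consider $x^2+\omega|y|^2+\omega^2|w|^2$ on $\R\oplus\R^2\oplus\R^{n-3}$, for $n\geq4$. Its walk is $1\nearrow3\searrow2\nearrow n-1$, so its code is $(1,\{[2,3]\})$. The equations are $|x|=|y|=|w|$, and again $K=S^1\times S^{n-4}$.

\begin{theorem}\label{th:inter}
Let $K,K'$ be nonsingular intersections of two quadrics in $\RP^{n-1}$, with $n\geq3$. The following are equivalent.
\begin{itemize}
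\item[(a)] $K$ and $K'$ have the same code.
\item[(b)] They are related by a smooth ambient isotopy followed by a projective transformation, which can be omitted if $m<n/2$.
\item[(c)] A homeomorphism of $\RP^{n-1}$ maps $K$ onto $K'$.
\end{itemize}
These conditions hold as soon as $K$ and $K'$ are homotopy equivalent, unless $n$ is even and their codes are $(2,\emptyset)$ and $(1,\{[2,3]\})$. In that case both are diffeomorphic to $S^1\times S^{n-4}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:inter} shows that (a) implies (b), and (b) clearly implies (c). Let $t,t'$ be the hyperplane classes of $K,K'$.

Suppose that some homotopy equivalence matches $t$ with $t'$, as is the case under (c). By Proposition~\ref{prop:module}, the codes are equal, unless $n=2m$ with $m$ odd and the codes are $(m,\emptyset)$ and $(m-1,\emptyset)$. In that case the double covers $V_2(\R^m)$ and $S^{m-2}\times S^{m-1}$ would be homotopy equivalent. But the first is a rational homology sphere, since $m$ is odd, and the second is not. So (a) holds.

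Now take any homotopy equivalence. We may suppose $K$ and $K'$ non-empty, that is, $\mu\geq\mu'\geq1$. If $n$ is odd, then $t=w_1(K)$, because the normal bundle of $K$ is trivial. This class is a homotopy invariant, and we are done. If $n=4$, the codes $(1,\emptyset)$, $(1,\{[2,3]\})$ and $(2,\emptyset)$ give one, two and two circles. So let $n\geq6$ be even. By Proposition~\ref{prop:module}, $t=0$ exactly when $\mu=1$, and the total Betti number is $2\mu+2\sum_\B(b-a)$.

\emph{Case $\mu=\mu'=1$.} Both classes vanish, so they match.

\emph{Case $\mu\geq2$, $\mu'=1$.} The total Betti number is at least $4$ for $K$, and at most $4$ for $K'$. So $\mu=2$ and $\B=\emptyset$. Comparing degrees gives $\B'=\{[2,3]\}$. Either $K$ has code $(2,\emptyset)$, which is the stated exception, or $n=6$ and it has code $(3,\emptyset)$. The latter is impossible, since $K$ would be covered by $SO(3)$, while $K'=S^1\times S^2$.

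\emph{Case $\mu,\mu'\geq2$.} Both classes are non-zero. They match if $H^1$ has dimension $1$. Suppose that it has larger dimension. We have $n-\mu-2\geq2$ and $n-\mu'-2\geq2$, so each barcode contains, up to reflection, a bar starting at $2$. Hence $m=m'=2$, and each barcode has total length at most $2$. The Betti numbers then force $\B=\B'$, except possibly when one barcode, say $\B$, is $\{[2,4]\}$ and the other consists of two bars of length $1$.

In this last situation, the non-zero class $t'$ annihilates $H^1(K')$. On the other hand, the kernel of multiplication by $t$ on $H^1(K)$ is $\F t$, which is not all of $H^1(K)$. A non-zero class annihilating $H^1(K)$ would lie in this kernel, so it would be $t$. But $t$ does not annihilate $H^1(K)$. So the cohomology rings differ, a contradiction.
\end{proof}

\begin{corollary}
Homotopy equivalent nonsingular intersections of two quadrics in $\RP^{n-1}$ are diffeomorphic.
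\end{corollary}

\subsection{Recapitulation}

The classes of couples are listed by two reduced walks and two barcodes, up to the four changes of signs. The walks satisfy the endpoint conditions of Lemma~\ref{lem:rigid}(ii). Each bar lies in the range of its walk. The number of steps, plus twice the total length of the bars, is at most $n$. The classes of intersections are listed by \eqref{eq:codes}. The class of a given transversal couple is decided as follows.

\smallskip
\noindent\emph{First step: the walks.} Isolate the real roots of $\det(f+sg)$. Compute the index of $f+sg$ at one point of each interval between them, for instance by Descartes' rule applied to the characteristic polynomial. The indices for $s>0$ give $\gamma_1$, and those for $s<0$ give $\gamma_4=n-\gamma_2$.

\smallskip
\noindent\emph{Second step: the couple.} Unfold $\gamma_1$ and $\gamma_2$, in any order.

\smallskip
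\noindent\emph{Third step: the intersection.} Join the four walks into a closed walk. Take the half of it that starts at a minimum, and unfold it.

\section{Examples and applications}

\subsection{Conics and quadric surfaces}

For $n\leq5$, the residues and barcodes determine the walks. Indeed there are at most five steps, so all the bars have length $1$. A fold is therefore inserted in a walk of at most three steps. In such a walk the steps covering a given unit interval are consecutive, and it does not matter which one is folded.

For two non-empty conics, give $f$ and $g$ the index $2$. The possible $(\gamma_1;\gamma_2)$ are
\[
(2;21),\quad(2;2121),\quad(212;21),\quad(232;21),\quad(2;2321),\quad(2;2101).
\]
They are the generic classes \textsf{IbN}, \textsf{IN}, \textsf{IS}, \textsf{IaS} and the two classes \textsf{IaN} of \cite{Br}.

For $n=4$ there are $93$ pairs of walks, and $77$ of them have $f$ and $g$ indefinite. The three non-trivial changes of signs fix respectively $1$, $5$ and $5$ of these. This gives $(77+1+5+5)/4=22$ orbits, one of which splits into mirror images. So \emph{the transversal couples of non-empty proper quadrics of $\RP^3$ form $23$ ambient isotopy classes}.

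\subsection{Isotopic but not rigidly isotopic}

For $n=6$, let $\gamma_2$ be constant, and let $\gamma_1$ be one of
\[
3\,4\,3\,4\,5\,4\,3,\qquad 3\,4\,5\,4\,3\,4\,3.
\]
Both walks have residue $3\,4\,5\,4\,3$ and barcode $\{[3,4]\}$. No change of signs turns one couple of walks into the other. The same sequences of steps work for every $n\geq6$, with one step added to $\gamma_2$ when $n$ is odd.

\begin{corollary}
For transversal couples of quadrics in $\RP^{n-1}$, ambient isotopy and rigid isotopy coincide if and only if $n\leq5$.
\end{corollary}

For intersections, take $n\geq8$ and the two walks
\[
2\nearrow4\searrow3\nearrow4\searrow3\nearrow n-2,\qquad
2\nearrow4\searrow3\nearrow n-3\searrow n-4\nearrow n-2.
\]
Both have code $(2,\{[3,4],[3,4]\})$, so the intersections are ambient isotopic. They are not rigidly isotopic, since the lengths of their stretches are $(2,1,1,1,n-5)$ and $(2,1,n-6,1,2)$.

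\subsection{Counting the intersections}

Let $T_n$ be the number of codes. For $n\geq3$, the number of diffeomorphism types, the empty one included, is $T_n$ for $n$ odd and $T_n-1$ for $n$ even. Put $d=n-2m$. Up to reflection, $[m,n-m]$ contains $\lceil(d-\ell+1)/2\rceil$ bars of length $\ell$. So \eqref{eq:codes} gives
\[
\sum_{n\geq0}T_nz^n=\frac1{1-z^2}\sum_{d\geq0}z^d\prod_{\ell=1}^d(1-z^{2\ell})^{-\lceil(d-\ell+1)/2\rceil}.
\]
Let $R_n$ be the number of rigid classes up to projective transformations. Apart from the constant walk, it counts the cyclic sequences of an odd number of positive integers, up to reversal, whose sum is at most $n$ and has the parity of $n$ \cite{Kr18}. The first values are:
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
n&3&4&5&6&7&8&9&10\\
\hline
R_n&3&4&7&9&16&21&39&55\\
\hline
T_n&3&4&7&9&16&20&37&46\\
\hline
\end{array}
\]
The columns $n=6$ and $n=7$ recover Krasnov's classifications \cite{Kr10,Kr11}, including his one coincidence.

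In the series above, the ratio of the terms of indices $d+2$ and $d$ is $z^2/\prod_{\ell\leq d+2}(1-z^{2\ell})$. This gives the radius of convergence. On the other hand, the $2^n$ sequences of $n$ steps fall into orbits of at most $4n$ elements under rotation and reversal of the pencil.

\begin{corollary}
Let $\rho=0.4196\ldots$ be the solution in $(0,1)$ of $\rho=\prod_{\ell\geq1}(1-\rho^\ell)$. Then
\[
\limsup_{n\to\infty}T_n^{1/n}=\rho^{-1/2}=1.54\ldots,\qquad\text{whereas}\qquad R_n\geq\frac{2^n}{4n}.
\]
In particular, some ambient isotopy classes contain exponentially many rigid isotopy classes.
\end{corollary}

\section{Final remarks}

We have treated only quadrics that meet transversally at their real points. For conics, \cite{Br} also classifies the tangent configurations. Their ambient isotopy classification in higher dimension is not addressed here. Lemma~\ref{lem:trade} is local and could be used away from the singular points, but the invariants of section~3 would have to be refined.

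The proofs use no $h$-cobordism theorem and no surgery obstruction. This is why the results hold in low dimensions, and why they give isotopies as well as diffeomorphisms.

\begin{thebibliography}{99}

\bibitem{Ag} A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math. 49 (1990), 990--1013.

\bibitem{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. 105 (2012), 622--660; arXiv:1012.5731.

\bibitem{BH} T.~J. Baird and S.~Hu, \emph{The moduli space of real vector bundles of rank two over a real hyperelliptic curve}, arXiv:1811.12876.

\bibitem{Br} E.~Briand, \emph{Equations, inequations and inequalities characterizing the configurations of two real projective conics}, Appl. Algebra Engrg. Comm. Comput. 18 (2007), 21--52.

\bibitem{BDK} M.~Brokate, K.~Dressler and P.~Krej\v{c}\'{\i}, \emph{Rainflow counting and energy dissipation for hysteresis models in elastoplasticity}, European J. Mech. A Solids 15 (1996), 705--737.

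\bibitem{GL} V.~G\'omez Guti\'errez and S.~L\'opez de Medrano, \emph{Topology of the intersections of quadrics II}, Bol. Soc. Mat. Mex. 20 (2014), 237--255.

\bibitem{Kr10} V.~A. Krasnov, \emph{Real three-dimensional biquadrics}, Izv. Math. 74 (2010), 781--804.

\bibitem{Kr11} V.~A. Krasnov, \emph{Real four-dimensional biquadrics}, Izv. Math. 75 (2011), 371--394.

\bibitem{Kr18} V.~A. Krasnov, \emph{On intersections of two real quadrics}, Izv. Math. 82 (2018), 91--139.

\bibitem{Le} A.~Lerario, \emph{Convex pencils of real quadratic forms}, Discrete Comput. Geom. 48 (2012), 1025--1047.

\bibitem{LdM} S.~L\'opez de Medrano, \emph{Topology of the intersection of quadrics in $\R^n$}, Lecture Notes in Math. 1370, Springer, 1989, 280--292.

\bibitem{TWMW} C.~Tu, W.~Wang, B.~Mourrain and J.~Wang, \emph{Signature sequence of intersection curve of two quadrics for exact morphological classification}, arXiv:cs/0701121.

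\bibitem{Uh} F.~Uhlig, \emph{A canonical form for a pair of real symmetric matrices that generate a nonsingular pencil}, Linear Algebra Appl. 14 (1976), 189--209.

\bibitem{Wa} C.~T.~C. Wall, \emph{Stability, pencils and polytopes}, Bull. London Math. Soc. 12 (1980), 401--421.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom. 33 (2005), 249--274.

\end{thebibliography}

\end{document}
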